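\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\mcd}{\mathrm{mcd}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}}
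\newcommand{\dto}{\dashrightarrow}

\begin{document}
\title[The categorical filtration and quotients of Cremona groups]{The categorical filtration of the Cremona group surjects onto a filtered free product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara filtered the Cremona group by the subgroups $\Bir_d(\PP^n)$ of maps of motivic categorical dimension at most $d$, and showed that they are pairwise distinct. For every $n\geq 3$ we construct a homomorphism from the Cremona group onto a free product $V*V$, where $V$ is a graded $\FF_2$-vector space with infinite-dimensional pieces, which sends $\Bir_d(\PP^n)$ exactly onto $V_{\leq d}*V_{\leq d}$. Every step of the filtration therefore remains strict for normal closures and in the abelianization. For $n\geq 4$ we also construct an involution of motivic categorical dimension at least $n-3$ which contracts only rational hypersurfaces.
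\end{abstract}

\maketitle

\section{Introduction}

A weak factorization writes a birational map as a chain of smooth blow-ups and blow-downs, and the centers of the chain measure how complicated the map is. Bernardara \cite{Ber} turned this into an invariant, the \emph{motivic categorical dimension}. He measures each center by the class of its derived category in the Grothendieck ring of dg categories, and minimizes over all factorizations. He proved that the self-maps of $X$ of motivic categorical dimension at most $d$ form a group $\Bir_d(X)$. For $n\geq3$, over an algebraically closed field $k\subset\CC$, he showed that all the inclusions
$$\PGL_{n+1}(k)=\Bir_{-1}(\PP^n)\subset\Bir_0(\PP^n)\subset\dots\subset\Bir_{n-2}(\PP^n)=\Bir(\PP^n)$$
are strict \cite[Theorems 1 and 2]{Ber}.

His proof of strictness exhibits an exceptional divisor carrying a holomorphic form. Conjugation also creates such divisors, so the argument does not tell whether one step of the filtration normally generates the next. We show that it never does, and that each step has very large quotients which kill the previous one.

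\begin{thmintro}\label{thm:A}
Let $n\geq3$ and let $k\subset\CC$ be algebraically closed. Let $V=V_0\oplus\dots\oplus V_{n-2}$, where each $V_d$ is an $\FF_2$-vector space of countably infinite dimension. There is a surjective homomorphism $\Phi:\Bir(\PP^n)\to V*V$ such that
$$\Phi(\Bir_d(\PP^n))=V_{\leq d}*V_{\leq d}\qquad\text{for all }-1\leq d\leq n-2.$$
\end{thmintro}

Theorem \ref{thm:A} will be proved in \S\ref{ss:proof}. It implies that the filtration stays strict in the abelianization of $\Bir(\PP^n)$. It also implies that, for $0\le d\le n-2$, the image of $\Bir_d(\PP^n)$ modulo the normal closure of $\Bir_{d-1}(\PP^n)$ is SQ-universal: every countable group embeds in one of its quotients (Corollary \ref{cor:graded}). The range $n\geq3$ is optimal, since $\PGL_3(k)$ normally generates $\Bir(\PP^2)$.

\smallskip

The closest earlier result is due to Blanc, Lamy and Zimmermann \cite{BLZ}. They map $\Bir(\PP^n)$ onto free products of elementary abelian $2$-groups by counting Sarkisov links between conic bundles. We use their presentation of the groupoid of links, and their idea of obtaining free factors from inequivalent conic bundles. The links they count have centers of large covering gonality, so their homomorphism concerns the last step $d=n-2$. As they point out, it kills every product of links whose exceptional divisors are birational to products $\PP^2\times B$. The constructions of \cite{BY,BSY} likewise use centers of large genus or covering genus. The motivic invariant of Lin and Shinder \cite{LS1,LS2} gives $\ZZ$-valued homomorphisms, which over $\CC$ are detected by centers of dimension at least two, and so offers another approach to the abelian statement for $d\geq2$. It takes values in an abelian group, and it vanishes for $n=3$.

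To reach all the steps we count links with uniruled centers, and even rational ones. Gonality is replaced by the bigness of $4K_B+\Gamma$, where $\Gamma$ is the image of the center in the base $B$. This condition is borrowed from Sarkisov's rigidity theorem \cite{Sar}. We then show that a map of small categorical dimension can be factored without the relevant links, and we construct the required maps from hyperplane arrangements.

\smallskip

Both in \cite{Ber} and in Theorem \ref{thm:A}, the level of the examples is visible on their exceptional divisors. One may ask whether these divisors always determine the categorical dimension. They do not.

\begin{thmintro}\label{thm:B}
Let $n\geq4$ and let $k\subset\CC$ be algebraically closed. There is an involution $\iota\in\Bir(\PP^n)$ which contracts only rational hypersurfaces and does not lie in the normal closure of $\Bir_{n-4}(\PP^n)$.
\end{thmintro}

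In particular every weak factorization of $\iota$ has an irrational center. Theorem \ref{thm:B} will be proved in Section \ref{sec:bertini}. We do not know whether it holds for $n=3$ with $\Bir_0$ in place of $\Bir_{n-4}$, see Remark \ref{rmk:open}.

\smallskip

Throughout, $k\subset\CC$ is algebraically closed. Examples and their weak factorizations are constructed over $k$. Arguments involving Sarkisov links take place over $\CC$, and the resulting homomorphisms are then restricted to maps defined over $k$. We write $a(F,X)$ for the discrepancy of a divisorial valuation $F$. The numbers $h^{j,0}$ of a singular variety are those of a smooth projective model.

\section{Motivic and birational tools}

\subsection{The filtration and Hodge numbers}
We recall the definitions of \cite{Ber}. Let $PT(k)$ be the Grothendieck ring of smooth and proper pretriangulated dg categories. Sending a smooth projective variety $X$ to the class $I(X)$ of its derived category defines a ring homomorphism $K_0(\mathrm{Var}(k))\to PT(k)$ with $\LL\mapsto1$. Consider the categories having a semiorthogonal decomposition into admissible subcategories of smooth projective varieties of dimension at most $d$. The effective summands of their classes generate a subgroup $PT_d(k)$, which contains all effective summands of its elements.

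The integer $\mcd(X)$ is the least $d$ with $I(X)\in PT_d(k)$, and $\mcd(\emptyset)=-1$. A birational map has $\mcd\leq d$ if it has a weak factorization in which the centers of all blow-downs have $\mcd\leq d$.

\begin{definition}
For $d\geq0$, let $R_d\subset K_0(\mathrm{Var}(k))$ be the $\ZZ[\LL]$-submodule generated by the varieties of dimension at most $d$. A birational map is \emph{$d$-elementary} if it is a composition of isomorphisms, blow-ups and blow-downs of smooth projective varieties, along smooth centers whose classes lie in $R_d$.
\end{definition}

The centers may be disconnected. The image of $R_d$ lies in $PT_d(k)$, so each component of such a center has $\mcd\leq d$. Hence a $d$-elementary map has $\mcd\leq d$. Our lower bounds come from the next two lemmas.

\begin{lemma}\label{lem:hodge}
Let $d\geq0$. Every $\phi\in\Bir_d(\PP^n)$ has a weak factorization in which each intermediate variety $Z$ satisfies $h^{j+1,1}(Z)=0$ for all $j>d$.
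\end{lemma}

\begin{proof}
The dimension $hh_j$ of Hochschild homology is additive on $PT(k)$ and nonnegative on effective classes, and $hh_j(Z)=\sum_{p-q=j}h^{p,q}(Z)$, see \cite[\S2.3]{Ber}. So $hh_j$ vanishes on $PT_d(k)$ for $j>d$. Take a factorization whose blow-down centers have $\mcd\leq d$, and read it backwards from $\PP^n$. Undoing a blow-down does not change $hh_j$, and undoing a blow-up does not increase it.
\end{proof}

\begin{lemma}\label{lem:gysin}
Let $Z\dto X$ be a birational contraction of complex projective varieties, with $Z$ smooth and $X$ terminal. If it contracts a prime divisor $E$, then $h^{j+1,1}(Z)\geq h^{j,0}(E)$ for all $j$.
\end{lemma}

\begin{proof}
Choose a sequence of smooth blow-ups $Z'\to Z$ such that $Z'\to X$ is a morphism, and such that the strict transform $D_0$ of $E$ and the exceptional divisors $D_1,\dots,D_s$ form a simple normal crossings divisor $D$. Every $D_i$ is exceptional over $X$. The weight filtration on logarithmic forms gives an exact sequence
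$$0\to\Omega^{j+1}_{Z'}\to W_1\Omega^{j+1}_{Z'}(\log D)\to\textstyle\bigoplus_i\Omega^j_{D_i}\to0.$$
A global section of the middle term is regular on the smooth locus of $X$. It is therefore regular on $Z'$, by the extension theorem for klt varieties \cite[Theorem 1.4]{GKKP}. Thus $h^{j+1,1}(Z')\geq\sum_{i\geq0}h^{j,0}(D_i)$. The blow-up formula gives $h^{j+1,1}(Z')=h^{j+1,1}(Z)+\sum_{i\geq1}h^{j,0}(D_i)$, and the claim follows.
\end{proof}

\subsection{Torus actions and finite quotients}
We use the theorem of Abramovich and Temkin \cite[Theorem 1.3.3]{AT}: if the blow-up of an ideal $\mathcal I$ on a smooth scheme is smooth, it has a weak factorization with centers over $V(\mathcal I)$, and this factorization is functorial for smooth surjective morphisms. In particular, weak factorizations can be chosen equivariantly.

\begin{lemma}\label{lem:torus}
Let a torus $\TT$ act on a normal projective variety $X$. Suppose that $k(X)^\TT$ has transcendence degree at most $d$, or is the function field of a ruled variety of dimension $d+1$. Then every invariant closed subset of $X$ has class in $R_d$. Equivariant birational maps between smooth such varieties are $d$-elementary.
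\end{lemma}

\begin{proof}
An irreducible invariant subvariety $C$ has a dense invariant open subset $U\times\TT'$, where $\TT'$ is a torus and $k(U)=k(C)^\TT$. By noetherian induction it suffices to show that $[U]\in R_d$, and we may assume $\dim U>d$.

An element of $k(C)^\TT$ is a ratio of two sections of equal weight of a high power of a linearized ample line bundle, and these sections lift to $X$. So $k(U)$ is the residue field of the local ring $\ko_{X,C}\cap k(X)^\TT$. Comparing transcendence degrees, this ring is a field, and $k(X)^\TT$ is algebraic over it. Since $\ko_{X,C}$ is normal, $k(U)=k(X)^\TT$. Thus $U$ is birational to $U'\times\Af^1$ with $\dim U'=d$, and $[U]\in R_d$. The last statement follows from equivariant weak factorization.
\end{proof}

Let $G$ be a finite abelian group of squarefree exponent, so that each subgroup is a direct factor. Let $Z$ be a smooth projective $G$-variety, possibly disconnected. A \emph{stratum} of $Z$ is a connected component of the set of points with a given stabilizer. A \emph{fixed component} is a connected component of $Z^H$ for some subgroup $H$. We write $G_S$ for the subgroup preserving a subset $S$.

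\begin{definition}
The $G$-variety $Z$ is \emph{$d$-small} if $[S/G_S]\in R_d$ for every stratum $S$.
\end{definition}

The fixed components are the closures of the strata, and they are unions of strata. So it is equivalent to require $[F/G_F]\in R_d$ for every fixed component $F$.

\begin{lemma}\label{lem:small}
If $Z$ is $d$-small, so is the projectivization of any equivariant vector bundle on $Z$, and so is the blow-up of $Z$ along a smooth invariant $d$-small center.
\end{lemma}

\begin{proof}
A fixed component of the projective bundle has the form $\PP(N)$, where $N$ is an isotypic subbundle over a fixed component $F$. Let $S\subset F$ be a stratum with stabilizer $H$, and write $G_S=H\times H'$. The group $H'$ acts freely on $S$, so $N|_S$ descends to $S/G_S$, where it splits into $H$-eigenbundles. Hence $\PP(N|_S)/G_S\to S/G_S$ is Zariski locally trivial with toric fiber. This gives the first claim.

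A fixed component of the blow-up along $C$ is either a fixed component of the exceptional divisor, or the blow-up of a fixed component $F$ along $F\cap C$. In the second case it is obtained from $F$ by replacing fixed components of $C$ by fixed components of the exceptional divisor. This gives the second claim.
\end{proof}

For a smooth irreducible projective variety $X$ with a faithful action of $G$, let $Q(X)$ be the resolution of $X/G$ given by a resolution functor which commutes with smooth morphisms \cite[Theorem 3.36]{Kol}.

\begin{proposition}\label{prop:quotient}
Let $X'\to X$ be the blow-up of a smooth invariant $d$-small center $Z$. Then the induced map $Q(X')\dto Q(X)$ is $d$-elementary.
\end{proposition}

\begin{proof}
Let $P$ be the functorial resolution of the graph of this map. The varieties $P$, $Q=Q(X)$ and $Q(X')$ agree over the complement of $Z/G$. We show that $\sigma:P\to Q$ is $d$-elementary; the proof for $Q(X')$ is the same. The morphism $\sigma$ is the blow-up of $\mathcal I=\sigma_*\ko(-E)$ for a suitable effective exceptional divisor $E$.

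Let $z$ be a point of a stratum $S\subset Z$, with stabilizer $H$, and write $G=H\times H'$. The image of $z$ in $X/H'$ is a smooth point fixed by $H$. Choose $H$-semi-invariant local parameters $x_1,\dots,x_n$ there, so that $x_1,\dots,x_c$ define the image of $S$ and some of these define $Z/H'$. On a Zariski neighborhood $O$ of the image of $z$ in $X/G$, they give a smooth morphism $O\to\Af^c/H$ whose fiber over the origin is $O\cap(S/G_S)$. Over $O$, the variety $X/H'$ is the pull-back of $\Af^c$. So $Q$, $Q(X')$ and $P$ are pull-backs of toric varieties projective over $\Af^c/H$. A toric prime divisor has connected fiber over the origin, and its pull-back is normal. After shrinking $O$, these pull-backs are irreducible. Then $E$ and $\mathcal I$ are pulled back from torus-invariant data.

Cover each $S/G_S$ by finitely many such charts $O_i$ centered on it. Let $Q_i$ be the toric model of $Q$ for $O_i$, with torus $\TT_i$. Add the chart $(X\setminus Z)/G$, with a point as its model. The projections and the torus actions give smooth surjective morphisms
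$$Q\longleftarrow\textstyle\coprod_i\TT_i\times Q|_{O_i}\longrightarrow\coprod_iQ_i,$$
under which the ideals have the same pull-back. So the functorial factorizations have the same pull-back. The factorization over $\coprod Q_i$ is torus-equivariant. Hence each center $C$ of the factorization of $\sigma$ is, over $O_i$, the pull-back of a union of torus orbits. It follows that $C$ is Zariski locally trivial over each $S/G_S$, with fiber a finite union of tori. Since $C$ lies over $Z/G$, we get $[C]\in R_d$.
\end{proof}

\subsection{Sarkisov links}
Following \cite[Definition 3.1]{BLZ}, a \emph{rank $r$ fibration} is a fibration $T\to B$ of projective varieties, with $\dim B<\dim T$ and $\rho(T/B)=r$, with the following properties. The variety $T$ is a Mori dream space over $B$, the divisor $-K_T$ is big over $B$, and $B$ is klt for some boundary. Moreover $T$ and all outputs of minimal model programs of divisors over $B$ are terminal and $\QQ$-factorial.

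Rank one fibrations are the Mori fiber spaces. The two-ray game on a rank two fibration gives a \emph{Sarkisov link} between two of them. A fibration $T'/B'$ \emph{dominates} $T/B$ if there are a birational contraction $T'\dto T$ and a compatible morphism $B\to B'$ with connected fibers. The links dominated by a rank three fibration $T'/B'$ form a cycle, called an \emph{elementary relation over $B'$}.

\begin{theorem}[{\cite[\S4]{BLZ}, after \cite{HM,Kal}}]\label{thm:presentation}
The groupoid of birational maps between rational Mori fiber spaces of dimension $n$ is generated by links and isomorphisms of Mori fiber spaces. Its relations are generated by the elementary relations and by the trivial ones, which express inversion of links and composition with isomorphisms.
\end{theorem}

\begin{lemma}\label{lem:antican}
Let $T'\to B'$ be a rank $r$ fibration, and let $T$ be a projective $\QQ$-factorial birational contraction of $T'$ over $B'$. Then $T$ is isomorphic in codimension one, over $B'$, to a terminal variety whose anticanonical divisor is ample over $B'$.
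\end{lemma}

\begin{proof}
We reach $T$ from $T'$ by log flips and divisorial contractions, so $T/B'$ is again a fibration of some rank \cite[Lemma 3.4]{BLZ}. A divisorial contraction between terminal varieties is $K$-negative. Hence the $(-K_T)$-program over $B'$ contracts no divisor, and the anticanonical morphism of its output is small.
\end{proof}

Let $Z$ be a smooth projective rational variety. Let $\Sigma(Z)\subset N^1(Z)_\RR$ be the set of ample classes $A$ such that $K_Z+A$ is pseudoeffective and not big. It meets each ray of the ample cone once. For $A\in\Sigma(Z)$, let $T_A$ be the output of a $(K_Z+A)$-program with scaling of $A$, and let $T_A\to B_A$ be the fibration defined by $K_Z+A$ \cite{BCHM}. For small $\delta>0$, the ample model of $K_Z+(1+\delta)A$ is the relative anticanonical model of $T_A/B_A$.

\begin{theorem}[{\cite[\S3]{HM}, \cite[\S4]{BLZ}}]\label{thm:geography}
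The hypersurface $\Sigma(Z)$ has a locally finite rational polyhedral decomposition with the following properties. For $A$ interior to a facet, $T_A/B_A$ is a Mori fiber space which depends only on the facet. For $A$ interior to a wall between two facets, $T_A/B_A$ is a rank two fibration, and its link is the induced map between the two Mori fiber spaces.
\end{theorem}

We say that these links are \emph{carried by $Z$}. A general path in $\Sigma(Z)$ between two facets gives a factorization into links carried by $Z$.

\begin{proposition}\label{prop:carried}
\begin{enumerate}
\item Let $d\geq0$. Every $\phi\in\Bir_d(\PP^n)$ factors into isomorphisms and links, each link being carried by a variety $Z$ with $h^{j+1,1}(Z)=0$ for all $j>d$.
\item Let $X/B$ be a rational Mori fiber space, and let $\tau$ be a birational self-map of $X$ over $B$. Let $Z$ be smooth and projective, with birational morphisms $\sigma_0,\sigma_1:Z\to X$ such that $\sigma_1=\tau\sigma_0$. Then $\tau$ factors into isomorphisms and links carried by $Z$, whose bases all map compatibly to $B$.
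\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\sigma:Z'\to Z$ be a smooth blow-up with exceptional divisor $E$, and let $A$ be interior to a facet of $\Sigma(Z)$. For small $\delta'>0$ the class $A'=\sigma^*A-\delta'E$ is ample. For $t$ close to $1$, the class $K_{Z'}+tA'$ is the sum of $\sigma^*(K_Z+tA)$ and an effective exceptional divisor. Such classes $A'$ fill an open subset of $\Sigma(Z')$, and they give the same Mori fiber space as $A$.

Now take the weak factorization of Lemma \ref{lem:hodge}, and choose a facet for each of its varieties. The Mori fiber spaces chosen for two consecutive varieties both occur for the larger one, so they are joined by links carried by it. At both ends the Mori fiber space is $\PP^n$ over a point.

(2) Let $H$ be the pull-back to $Z$ of a very ample divisor on $B$. Let $\Sigma'\subset\Sigma(Z)$ be the open subset of classes $A=A'+(2n+1)H$ with $A'$ ample. It is connected, since it is parametrized by the rays of the ample cone. Extremal rays for $K_Z+A'$ have length at most $2n$. So for $A\in\Sigma'$ every step of the program, and the fibration $T_A\to B_A$, is $H$-trivial. Thus $B_A$ maps to $B$.

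Choose an effective $\sigma_i$-exceptional divisor $E_i$ with $-E_i$ relatively ample. For $m\gg0$ and $0<\delta'\ll1$, the class $-\sigma_i^*K_X+mH-\delta'E_i$ lies in $\Sigma'$, because $X$ is terminal. This class and its neighbors in $\Sigma'$ give the Mori fiber space $X/B$, marked by $\sigma_i$. Join the two classes by a general path in $\Sigma'$.
\end{proof}

\section{Quotients of the filtered Cremona group}

\subsection{Rigid valuations and the homomorphism}
A \emph{conic structure} is a field extension $K/L$ of the form $\CC(X)/\CC(B)$, where $X/B$ is a rational Mori fiber space of dimension $n$ with $\dim B=n-1$. Let $v$ be a divisorial valuation of $L$. Let $P_v(m,\theta)$ be the space of rational $m$-canonical forms of $L$ which have a pole of order at most $\theta m$ at $v$ and are regular at all other divisorial valuations. We set
$$\vol(v)=\limsup_m\frac{\dim P_v(m,1/4)}{m^{n-1}/(n-1)!}<\infty.$$

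\begin{definition}\label{def:rigid}
The valuation $v$ is \emph{rigid} if
\begin{enumerate}
\item the conic $K/L$ has a point over the completion $\widehat L_v$,
\item $\vol(v)>0$, and
\item $P_v(m,1)\neq P_v(m,1/2)$ for some $m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $v$ be rigid. Let $B$ be a smooth projective model of $L$, or the base of a Mori fiber space $X/B$ with conic structure $K/L$. Then the center of $v$ on $B$ is a divisor $\Gamma$, and $4K_B+\Gamma$ is big. In the second case, $X$ is isomorphic to $\PP^1$ over $\widehat\ko_v$.
\end{lemma}

\begin{proof}
All discrepancies of $B$ are at least $-1/2$. For the base of a Mori fiber space this is the theorem of Han, Jiang and Luo \cite{HJL}: a $\QQ$-Gorenstein base of a conic bundle with canonical total space is $\frac12$-log canonical. If $v$ were exceptional over $B$, every form in $P_v(m,1)$ would be a section of $mK_B$, so its pole at $v$ would have order at most $m/2$. This contradicts (3). Bigness follows from (2).

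A terminal variety is smooth in codimension two, so $X$ is regular over $\ko_v$. The special fiber is irreducible because $\rho(X/B)=1$. By (1) it has a smooth rational point. So it is a projective line, and the last claim follows.
\end{proof}

For an isomorphism class $c$ of conic structures, let $W_c$ be the $\FF_2$-vector space with basis the isomorphism classes $[v]$ of pairs $(K/L,v)$, where $K/L$ belongs to $c$ and $v$ is rigid.

Let $\chi:X\dto X'$ be a birational map of Mori fiber spaces which identifies their conic structures. By Lemma \ref{lem:rigid}, at each rigid $v$ it is given by a matrix $g\in\PGL_2(\widehat L_v)$, well defined up to multiplication on both sides by $\PGL_2(\widehat\ko_v)$. We set
$$\epsilon_v(\chi)=v(\det g)\bmod2,\qquad\epsilon(\chi)=\textstyle\sum_v\epsilon_v(\chi)[v]\in W_c.$$
The sum is finite, and $\epsilon$ is additive under composition. If $\epsilon_v(\chi)\neq0$, the divisors of $X$ and of $X'$ over $v$ are distinct valuations of $K$.

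\begin{lemma}\label{lem:wall}
Let $\chi$ be the link of a rank two fibration $\pi:T\to B$ with $\dim B=n-1$. If $\chi$ occurs in an elementary relation over $B'$ with $\dim B'\leq n-2$, then $\epsilon(\chi)=0$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon_v(\chi)\neq0$. Both $\chi$ and $\chi^{-1}$ contract a divisor, so the link has type II, and $B$ is the base of both Mori fiber spaces. The center of $v$ is a divisor $\Gamma\subset B$, and two prime divisors of $T$ dominate it.

Let $C$ be a general complete intersection curve in a general fiber of $B\to B'$. It lies in the smooth locus of $B$, and $S=\pi^{-1}(C)$ is a smooth surface because $T$ is smooth in codimension two. The ruled surface $S\to C$ has at least $\Gamma\cdot C$ reducible fibers, so $K_{S/C}^2\leq-\Gamma\cdot C$. Since $K_T|_S=K_{S/C}+\pi^*(K_B|_C)$, we get
$$(K_T|_S)^2\leq-(4K_B+\Gamma)\cdot C<0.$$
The last inequality holds because $4K_B+\Gamma$ is big and the curves $C$ cover $B$.

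By Lemma \ref{lem:antican}, a multiple of $-K_T$, twisted by a divisor from $B'$, has a base locus of codimension at least two. This locus meets $S$ in finitely many points. Hence $(K_T|_S)^2\geq0$, a contradiction.
\end{proof}

We write $h^{j,0}(v)$ for the Hodge numbers of the residue field of $v$.

\begin{theorem}\label{thm:theta}
There is a homomorphism $\Theta$ from the groupoid of Theorem \ref{thm:presentation} to the free product of the groups $W_c$, with the following properties.
\begin{enumerate}
\item If $\dim B=n-1$ and $\tau$ is a birational self-map of a Mori fiber space $X$ over $B$, then $\Theta(\tau)=\epsilon(\tau)$.
\item $\Theta$ is trivial on $\PGL_{n+1}(\CC)$. For $d\geq0$, the group $\Theta(\Bir_d(\PP^n))$ lies in the subgroup generated by the classes $[v]$ with $h^{j,0}(v)=0$ for all $j>d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\Theta(\chi)=\epsilon(\chi)$ if the rank two fibration of the link $\chi$ has a base of dimension $n-1$. Send all other links, and all isomorphisms, to the identity. Trivial relations are respected. In an elementary relation over a base of dimension $n-1$, all links preserve one conic structure, so the relation is respected by additivity of $\epsilon$. In any other elementary relation, each link has trivial image by Lemma \ref{lem:wall}. So $\Theta$ is well defined. Property (1) follows from Proposition \ref{prop:carried}(2).

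Let $\chi:X\dto X'$ be a link carried by $Z$, with $\epsilon_v(\chi)\neq0$. The divisor of $X'$ over $v$ is birational to $\Gamma\times\PP^1$. It is a divisor on $Z$, and $Z\dto X$ contracts it. Lemma \ref{lem:gysin} gives $h^{j+1,1}(Z)\geq h^{j,0}(v)$. Property (2) now follows from Proposition \ref{prop:carried}(1).
\end{proof}

\subsection{Transformations of given level}\label{ss:examples}
We use two conic structures. Let $G_0$ be either the trivial group or the group $\langle\alpha,\beta\rangle\simeq(\ZZ/2)^2$. It acts on $\Gm^{n-1}\times\PP^1$, with coordinates $(u_1,\dots,u_{n-1},t)$, by
$$\alpha:(u_1,t)\mapsto(-u_1,-t),\qquad\beta:(u_2,t)\mapsto(-u_2,1/t),$$
the other coordinates being fixed. Set $K=k(u,t)^{G_0}$ and $L=k(u)^{G_0}$, and keep these names after extending scalars to $\CC$. If $G_0$ is trivial, the conic $K/L$ is split. Otherwise it is $x^2-ay^2=b$, where $a=u_2^2$, $b=u_1^2$ and $x\pm u_2y=u_1t^{\pm1}$. This conic has no point over $L=\CC(a,b,u_3,\dots)$. So the two conic structures are not isomorphic.

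The torus $\Gm^{n-1}$ acts generically freely on $(\Gm^{n-1}\times\PP^1)/G_0$, with rational field of invariants $k(t)^{G_0}$. For each of the two groups $G_0$ we can therefore fix a birational map
$$\psi:(\Gm^{n-1}\times\PP^1)/G_0\dto\PP^n$$
which is equivariant for a diagonal action of $\Gm^{n-1}$ on $\PP^n$.

Fix $0\leq d\leq n-2$. Set $M=128n$, and let $p>M^2+M$ be a prime. We define a variety $\widetilde B=Y\times\PP^r$, a group $G$ acting on it, and forms $\ell$ and $h$ in the coordinates $y_0,\dots,y_r$ of $\PP^r$. In all cases $r\geq2$, and $\alpha$ and $\beta$ change the signs of $y_1$ and $y_2$ respectively.

\smallskip
\emph{Case $d\leq n-3$.} Let $r=n-1-d$ and $G=\mu_p\times G_0$. If $d=0$, let $Y$ be a point. If $d\geq1$, let $Y\subset\PP^{d+1}$ be the hypersurface $x^p=z_0^p+\dots+z_d^p$. An element $\zeta\in\mu_p$ multiplies $x$ by $\zeta$ and $y_i$ by $\zeta^{w_i}$, where
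$$w_0=0,\qquad w_1=1,\qquad w_i=(i-1)M\quad(i\geq2).$$
Let $\ell=y_0+\dots+y_r$, and let $h$ be the product of its $\mu_p$-translates. By Chebotarev's theorem, all minors of the matrix $(\zeta^{ij})_{i,j\in\ZZ/p}$ are nonzero for $\zeta\neq1$ \cite{SL}. Since the $w_i$ are distinct modulo $p$, the divisor of $h$ has simple normal crossings.

We identify $k(\widetilde B)^{\mu_p}$ with $k(u)$ as follows. If $d\geq1$, set $u_i=(y_i/y_0)(x/z_0)^{-w_i}$ for $i\leq r$, and $u_{r+j}=z_j/z_0$. If $d=0$, set $u_1=(y_1/y_0)^p$, and $u_i=(y_i/y_0)(y_1/y_0)^{-w_i}$ for $i\geq2$. These identifications commute with $G_0$, since $p$ is odd and $M$ is even.

\smallskip
\emph{Case $d=n-2$.} Let $r=n-1$ and $G=G_0$. Let $Y$ be a point, $u_i=y_i/y_0$, and let $h=\ell$ be a general form of degree $p$.

\smallskip
In both cases $h$ has degree $p$, and $(\widetilde B\times\PP^1)/G\to\widetilde B/G$ has function fields $K/L$; here $\mu_p$ acts trivially on $\PP^1$. We set
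$$f=\frac h{y_0^p}\quad\text{if $G_0$ is trivial},\qquad f=\frac{h\cdot\alpha^*h}{\beta^*h\cdot(\alpha\beta)^*h}\quad\text{otherwise}.$$
The self-map $\widetilde\tau:t\mapsto ft$ of $\widetilde B\times\PP^1$ commutes with $G$. It descends to a birational self-map $\tau$ of the quotient over $L$, and we set $\phi_{d,p}=\psi\tau\psi^{-1}\in\Bir(\PP^n)$.

\begin{proposition}\label{prop:upper}
The map $\phi_{d,p}$ belongs to $\Bir_d(\PP^n)$.
\end{proposition}

\begin{proof}
There is nothing to prove for $d=n-2$, so let $d\leq n-3$. The torus of $\PP^r$ acts on $Q(\widetilde B\times\PP^1)$, with a field of invariants which is rational of transcendence degree $d+1$. The map $\psi:Q(\widetilde B\times\PP^1)\dto\PP^n$ is equivariant, hence $d$-elementary by Lemma \ref{lem:torus}. By Proposition \ref{prop:quotient}, it now suffices to factor $\widetilde\tau$ into $G$-equivariant isomorphisms, blow-ups and blow-downs with $d$-small centers.

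The divisor of $f$ is supported on a $G$-invariant hyperplane arrangement in $\PP^r$. Let $P$ be its maximal wonderful model \cite{DP}, obtained by blowing up all flats $\Pi$ in order of increasing dimension. The center corresponding to $\Pi$ is the maximal wonderful model of the arrangement induced on $\Pi$. The boundary divisor $D_\Pi\subset P$ is the product of this center and of the maximal wonderful model of the projectivized normal space. Divisors of distinct flats of equal dimension are disjoint.

We claim the following. Let $H\subset G$ be a subgroup, and let $P_1,\dots,P_s$ be maximal wonderful models of $H$-invariant arrangements in projectivized representations of $H$. Then $Y\times\prod P_i$ and $Y\times\prod P_i\times\PP^1$ are $d$-small $H$-varieties. By Lemma \ref{lem:small} and induction on the dimension, we may assume that the $P_i$ are projective spaces. A fixed component is then $F=F_1\times F_2\times F_3$, where $F_1\subset Y$, the variety $F_2$ is a product of linear subspaces, and $F_3$ is $\PP^1$ or a point. A torus commuting with $H$ has a dense orbit on $F_2$. Write $H_F=H'\times H''$ with $H'\subset\mu_p$ and $H''\subset G_0$. The field of torus invariants on $F/H_F$ is the function field of $F_1/H'\times F_3/H''$. So $[F/H_F]\in R_d$ by Lemma \ref{lem:torus}, and the claim holds.

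By the claim, $Y\times P\times\PP^1\to\widetilde B\times\PP^1$ is a sequence of blow-ups with $d$-small centers. Let $\mathcal D$ be the group of integral combinations $D$ of the divisors $Y\times D_\Pi$ which are $\mu_p$-invariant and, if $G_0$ is nontrivial, satisfy $\alpha^*D=D$ and $\beta^*D=-D$. For $D\in\mathcal D$, let $X_D\to Y\times P$ be the $\PP^1$-bundle with local fiber coordinate $gt$, where $g$ is a local equation of $D$. The group $G$ acts regularly on $X_D$. We have $\dv(f)\in\mathcal D$, and $\widetilde\tau$ induces an isomorphism $X_{\dv(f)}\to X_0$.

The group $\mathcal D$ is generated by signed sums over the $G$-orbit of one divisor $Y\times D_\Pi$. The components of such an orbit are disjoint. Adding a generator to $D$ therefore changes $X_D$ by an equivariant elementary transformation. Its two centers are isomorphic to the union of the divisors in the orbit, so they are $d$-small by the claim. This factors $X_0\dto X_{\dv(f)}$ as required.
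\end{proof}

Let $\Gamma_0\subset\widetilde B$ be the divisor of $\ell$, and let $\widetilde\Gamma$ be the sum of its $G$-translates, which are pairwise distinct. Let $v=v_{d,p}$ be the valuation of $L$ induced by $\Gamma_0$. Since the stabilizer of $\Gamma_0$ is trivial, $v$ and $\Gamma_0$ have the same completion and the same residue field. In particular
\begin{equation}\label{eq:level}
h^{d,0}(v_{d,p})\neq0,\qquad h^{j,0}(v_{d,p})=0\quad\text{for }j>d.
\end{equation}

\begin{proposition}\label{prop:rigidexample}
The valuation $v_{d,p}$ is rigid, $\vol(v_{d,p})\to\infty$ as $p\to\infty$, and $\epsilon(\tau)=[v_{d,p}]$.
\end{proposition}

\begin{proof}
The conic splits over $\CC(\widetilde B)$, hence over $\widehat L_v$. This is condition (1) of Definition \ref{def:rigid}.

Let $\nu$ be a divisorial valuation of $\CC(\widetilde B)$ which is not a component of $\widetilde\Gamma$. Let $a=a(\nu,\widetilde B)$, and let $e$ be the ramification index of $\nu$ over $L$. Let $\Lambda$ be the divisor of $y_0\cdots y_r$, and set $c=\lceil p/(64n)\rceil$. We claim that
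\begin{equation}\label{eq:estimates}
a\geq\tfrac1{16}\nu(\widetilde\Gamma)+\tfrac12\nu(\Gamma_0),\qquad c\,\nu(\Lambda)\geq e-1.
\end{equation}

The first inequality is trivial if $\nu$ is a divisor on $\widetilde B$. Otherwise $a\geq1$. Since $\widetilde\Gamma$ is a sum of at most four simple normal crossings divisors, $\nu(\widetilde\Gamma)\leq4(a+1)\leq8a$. Since $\Gamma_0$ is smooth, $\nu(\Gamma_0)\leq a$. The first inequality follows.

The inertia group of $\nu$ is cyclic, so $e\in\{1,2,p,2p\}$. If $e=2$, its generator changes the sign of $y_1/y_0$ or of $y_2/y_0$, and acts trivially on the residue field. So this function is not a unit at $\nu$, and $\nu(\Lambda)\geq1$. If $p$ divides $e$, then $\mu_p$ acts trivially on the residue field and faithfully on the cotangent line of $\nu$. The integers $\nu_i=\nu(y_i/y_0)$ therefore satisfy $\nu_1\not\equiv0$ and $\nu_2\equiv M\nu_1$ modulo $p$. If $\nu(\Lambda)<M$, then $|\nu_1|,|\nu_2|<M$, so that $0<|M\nu_1-\nu_2|<p$, which is impossible. Hence $c\,\nu(\Lambda)\geq cM\geq2p$. This proves \eqref{eq:estimates}.

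Set $D=K_{\widetilde B}+\frac1{16}\widetilde\Gamma-c\Lambda$. Its class is $K_Y\boxtimes\ko(b)$ with $b\geq p/16-(c+1)n\geq p/32$, so $D$ is ample. Let $m$ be sufficiently divisible and $\theta\in\{0,\frac12\}$. A section of $m(D+\theta\Gamma_0)$ is a rational $m$-canonical form. By \eqref{eq:estimates}, it has order at least $m(e-1)$ at every $\nu$ as above, and the same holds for sums of its $G$-translates. By the Hurwitz formula, an invariant form with this property descends to a form of $L$ which is regular at every divisorial valuation except $v$.

Invariant sections with $\theta=0$ give
$$\vol(v)\geq\frac{D^{n-1}}{|G|}\geq\frac{(p/32)^r}{4p},$$
which tends to infinity because $r\geq2$. For $\theta=\frac12$, a general section has a pole of order exactly $9m/16$ along $\Gamma_0$, and of order at most $m/16$ along the other components of $\widetilde\Gamma$. The sum of its translates is invariant and has a pole of order exactly $9m/16$ at $v$. So $v$ is rigid.

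It remains to compute $\epsilon(\tau)$. The field $L$ has a model $\PP^r\times\PP^{n-1-r}$ whose affine coordinates are the $u_i$, with $u_1$ and $u_2$ squared if $G_0$ is nontrivial. Let $U$ be the product of the torus of $\PP^r$ and a small open subset of the second factor. An open subset of $\widetilde B$ is an \'etale $G$-cover of $U$. A prime divisor outside $U$ has degree at most one on the lines of $\PP^r$. By Lemma \ref{lem:rigid}, every rigid valuation $v'$ is therefore a divisor meeting $U$. Over the \'etale cover, $\tau$ is conjugate to $\mathrm{diag}(f,1)$. So $\epsilon_{v'}(\tau)$ is the parity of the order of $f$ at a divisor above $v'$. This order is $\pm1$ for $v'=v$ and zero otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} and consequences}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For each of the two groups $G_0$, choose a Mori fiber space $X/B$ with conic structure $K/L$, and regard $\psi$ as a map $X\dto\PP^n$. Theorem \ref{thm:theta}(1) and Proposition \ref{prop:rigidexample} give
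$$\Theta(\phi_{d,p})=\Theta(\psi)\,[v_{d,p}]\,\Theta(\psi)^{-1}.$$
For fixed $G_0$ and $d$ there are infinitely many distinct classes $[v_{d,p}]$, since their volumes are unbounded. Classes with different $d$ are distinct by \eqref{eq:level}. Discard the finitely many classes which occur in the two words $\Theta(\psi)$. For each $G_0$, the remaining classes of level $d$ span a copy of $V_d$.

The two copies of $V$ lie in different factors $W_c$. Killing all other basis vectors defines a retraction of the free product of the $W_c$ onto $V*V$. Let $\Phi$ be the composition of $\Theta$ with this retraction. It kills both maps $\psi$, so $\Phi(\phi_{d,p})=[v_{d,p}]$ for each remaining class. Proposition \ref{prop:upper} shows that $\Phi(\Bir_d(\PP^n))$ contains $V_{\leq d}*V_{\leq d}$. The opposite inclusion follows from Theorem \ref{thm:theta}(2) and \eqref{eq:level}.
\end{proof}

\begin{corollary}\label{cor:graded}
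Let $n\geq3$ and $0\leq d\leq n-2$, and let $N$ be the normal closure of $\Bir_{d-1}(\PP^n)$ in $\Bir(\PP^n)$. The group $\Bir_d(\PP^n)/(\Bir_d(\PP^n)\cap N)$ is SQ-universal. In the abelianization of $\Bir(\PP^n)$, the image of $\Bir_{d-1}(\PP^n)$ has infinite index in that of $\Bir_d(\PP^n)$.
\end{corollary}

\begin{proof}
Compose $\Phi$ with the projection to $V_d*V_d$. The result kills $N$ and is surjective on $\Bir_d(\PP^n)$. The group $V_d*V_d$ has infinite abelianization. It also surjects onto $(\ZZ/2)^2*\ZZ/2$, which has a nonabelian free subgroup of finite index and is therefore SQ-universal \cite{Neu}.
\end{proof}

\begin{remark}
Let $G_n$ be the group generated by $\PGL_{n+1}(k)$ and the standard Cremona involution. This involution is conjugate to a linear map, so $G_n\subset\ker\Phi$. For $d=0$ and trivial $G_0$ we can take $\phi_{0,p}(u,t)=(u,f(u)t)$, which contracts only rational hypersurfaces. So for every $n\geq3$ there are maps outside $G_n$ which contract only rational hypersurfaces. Blanc and Hed\'en \cite{BH} proved this for odd $n$.
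\end{remark}

\section{Rational divisors versus rational centers}\label{sec:bertini}

Let $n\geq4$. As in \cite{BY}, we count links given by a family of Bertini involutions. In \cite{BY} the blown-up center has large genus. Here the center is rational, and the obstruction comes from the locus where three of the eight points become collinear.

\subsection{The involution}
Let $z=(z_1,\dots,z_{n-3})$, $u=s^8$ and $L=k(u,z)$. Let $\zeta$ be a primitive eighth root of unity. Let $g(s,z)$ be a general polynomial of degree $N$, where $N$ is large in terms of $n$. For $i\in\ZZ/8$, set
$$g_i=g(\zeta^is,z),\qquad q_i=(1:g_i:g_i^3).$$
The points $q_i$ lie on a cuspidal cubic and form a closed point of degree eight of $\PP^2_L$.

These points are distinct. By the group law of the cubic, any other failure of general position is the vanishing of a sum of the $g_i$ with positive coefficients. This does not happen, since $g(0)\neq0$. So their blow-up $S$ is a del Pezzo surface of degree one and Picard rank two over $L$. The Bertini involution exchanges its two extremal contractions, both of which map to $\PP^2_L$. It induces a birational involution $\iota$ of $\Af^2\times\Af^{n-2}\subset\PP^n$.

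\begin{lemma}\label{lem:ratdiv}
The involution $\iota$ contracts only rational hypersurfaces.
\end{lemma}

\begin{proof}
The only curve of $\PP^2_L$ contracted by $\iota$ is birational to $\PP^1_{k(s,z)}$, so its closure is rational. The hyperplane at infinity is also rational. It remains to show that $\iota$ does not contract the preimage of a prime divisor of $\Af^{n-2}$.

Over each point of $\Af^{n-2}$, the polynomial $\prod(t-g_i)$ defines a subscheme of length eight in the smooth locus of the cubic. Blowing up the corresponding points, possibly infinitely near, gives a weak del Pezzo surface of degree one. The graded pieces of its anticanonical ring have dimensions independent of the point \cite{Dem}. So the anticanonical models form a flat family over $\Af^{n-2}$ with integral fibers, which is fiberwise birational to $\PP^2$. The Bertini involution is regular on this family and preserves each fiber.
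\end{proof}

From now on we work over $\CC$. Since $1+\zeta^e+\zeta^{2e}\neq0$ for all $e$, the polynomial $g_0+g_1+g_2$ is a general polynomial of degree $N$. It defines a smooth hypersurface $\widetilde\Delta\subset\PP^{n-2}$. Comparing the coefficients of $1,s,\dots,s^7$ shows that the $g_i$ are linearly independent. Hence no difference $g_i-g_j$ with $i\ne j$, and no other sum of three distinct $g_i$, vanishes on $\widetilde\Delta$.

In particular, $\widetilde\Delta$ has trivial stabilizer in the Galois group of $\CC(s,z)/L$. So it induces a valuation $\Delta$ of $L$ which is unramified in $\CC(s,z)$ and has the same residue field. Thus $h^{n-3,0}(\Delta)\neq0$, and the covering gonality of $\Delta$ is at least $N-n+3$ by \cite[Theorem A]{BDELU}.

A rank two fibration $T\to B$, or its link, is \emph{of type $S$} if its generic fiber is identified with $S$ by some $\CC$-isomorphism $\CC(B)\simeq L$. In that case $\Delta$ is a divisor on $B$, because exceptional divisors over a klt pair are uniruled \cite{HM07}. Let $\overline T$ be the anticanonical model of $T/B$. By Lemma \ref{lem:antican}, it is terminal and isomorphic to $T$ in codimension one.

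\begin{lemma}\label{lem:sing}
If $T/B$ is of type $S$, there is a divisorial valuation $F$ with $a(F,\overline T)\leq1$ whose center lies in the singular locus of $\overline T$ and dominates $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $\overline T$ is smooth over the generic point of $\Delta$. Take a general complete intersection curve in $B$, and let $C$ be a small open neighborhood in it of a point $o\in\Delta$. Then $\mathcal S=\overline T\times_BC$ is a smooth threefold, with $-K_{\mathcal S}$ ample over $C$. Its fibers have anticanonical degree one, so they are irreducible. By Bertini's theorem the point of degree eight remains irreducible over $\CC(C)$. Hence $\rho(\mathcal S/C)=2$.

By Mori's classification \cite{Mor}, neither extremal contraction of $\mathcal S/C$ is small, and neither can contract a vertical divisor. So they extend the two contractions of the generic fiber. By the same classification, $\mathcal S$ is the blow-up of a $\PP^2$-bundle over $C$ along a smooth curve which extends the point of degree eight. This curve is \'etale over $o$, since $\Delta$ is unramified. So the fiber $\mathcal S_o$ is the blow-up of eight distinct points of $\PP^2$. No three of them are collinear, because $-K_{\mathcal S}$ is ample.

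Let $[abc]=\det(q_a,q_b,q_c)$. It follows that the projective invariant $[012][034]/([013][024])$ is finite and nonzero at each point above $o$. But $[abc]$ is the product of $g_a+g_b+g_c$ and a Vandermonde determinant, so this invariant vanishes along $\widetilde\Delta$. This is a contradiction.

Hence a component of the singular locus of $\overline T$ dominates $\Delta$. It has codimension three, since $\overline T$ is terminal. Over a singular point of a terminal threefold there is a divisor of discrepancy at most one \cite{Kaw,Mar}. Applying this to a general threefold section of $\overline T$ gives $F$.
\end{proof}

\begin{lemma}\label{lem:forced}
Let $Z\dto\overline T$ be a birational contraction, with $Z$ projective and terminal. Let $A$ be a general ample $\QQ$-divisor on $Z$, with push-forward $\overline A$. Suppose that $K_{\overline T}+\overline A$ is $\QQ$-Cartier and that $a(F,Z,A)\leq a(F,\overline T,\overline A)$. Then $a(F,Z)\leq1$, and the center of $F$ on $Z$ is a divisor or lies in the singular locus.
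\end{lemma}

\begin{proof}
Since $A$ is general, $a(F,Z)\leq a(F,\overline T)-\mathrm{ord}_F\overline A\leq1$. If the last claim fails, then $a(F,Z)\geq1$, so $\mathrm{ord}_F\overline A=0$. Then $\overline T\dto Z$ is a morphism at the generic point of the center of $F$. It contracts no divisor and sends this point to a smooth point. By purity of the exceptional locus it is a local isomorphism there. This is impossible, because $\overline T$ is singular at that point.
\end{proof}

\subsection{The parity of links of type $S$}

\begin{lemma}\label{lem:wall2}
If $N$ is large enough, no link of type $S$ occurs in an elementary relation over a base $B'$ with $\dim B'\leq n-3$.
\end{lemma}

\begin{proof}
Suppose that $T/B$ is of type $S$ and occurs in such a relation. Let $T^+$ be the anticanonical model of $T/B'$ given by Lemma \ref{lem:antican}. Then $T$ is of Fano type over $B'$. So the fibers of $T\to B'$, and hence those of $B\to B'$, are rationally chain connected \cite{HM07}. A prime divisor of $B$ which does not dominate $B'$ is therefore uniruled. Thus $\Delta$ dominates $B'$.

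Choose a general ample $\QQ$-divisor $A$ on $T^+$ such that $K_{T^+}+A$ is $\QQ$-linearly equivalent to a pull-back from $B'$. The map $T^+\dto\overline T$ is an isomorphism in codimension one, and it is crepant for this pair. By Lemma \ref{lem:forced}, we have $a(F,T^+)\leq1$, and the center of $F$ lies in the singular locus of $T^+$.

A general fiber $T^+_b$ over $B'$ is a terminal Fano variety of dimension at most $n$. These varieties form a bounded family \cite{Bir}. After stratifying the parameter space, we obtain a bounded family of resolutions on which the preimage of the singular locus is a divisor. Each component of this divisor has positive discrepancy. So a valuation centered in the singular locus, with discrepancy at most one, is one of these components.

Consequently there is a constant $\gamma$, depending only on $n$, such that the general fiber $F_b$ has at most $\gamma$ components, each birational to a projective variety of degree at most $\gamma$. Recall that $F_b$ dominates $\Delta_b$. If $\dim\Delta_b>0$, the images of general curve sections cover $\Delta$ by curves of gonality at most $\gamma$. If $\dim\Delta_b=0$, then $\Delta$ has degree at most $\gamma$ over $B'$, which is unirational of dimension $n-3\geq1$. In both cases the covering gonality of $\Delta$ is at most $\gamma$. This is impossible if $N-n+3>\gamma$.
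\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $\Psi(\chi)=1\in\ZZ/2$ for links of type $S$, and $\Psi(\chi)=0$ for all other links and for isomorphisms.

We start with an observation. Consider a chain of links over a base with function field $L$, in which all generic fibers over $L$ are contractions of $S$. The surface $S$ has Picard rank two and no conic bundle. So the generic fiber of each Mori fiber space in the chain is one of the two planes to which $S$ contracts. A link in the chain is of type $S$ exactly when it passes from one plane to the other.

Suppose that a link of type $S$ occurs in the relation of a rank three fibration $T'/B'$. By Lemma \ref{lem:wall2}, the function field of $B'$ is $L$. By Lemma \ref{lem:antican}, the generic fiber of $T'$ is a del Pezzo surface. It dominates $S$, which has degree one, so it equals $S$. By the observation, the relation contains an even number of links of type $S$. Theorem \ref{thm:presentation} now shows that $\Psi$ defines a homomorphism on the groupoid, and hence on $\Bir(\PP^n)$.

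Since $\ZZ/2$ is abelian, we can compute $\Psi(\iota)$ on the Mori fiber space $\PP^2\times\PP^{n-2}\to\PP^{n-2}$. Apply Proposition \ref{prop:carried}(2) to a resolution $Z$ of $\iota$ with generic fiber $S$. The resulting chain starts at one plane and ends at the other. So $\Psi(\iota)=1$.

Finally, suppose that a link of type $S$ is carried by a smooth variety $Z$. Then $\overline T$ is the ample model of $K_Z+A$ for some ample $\QQ$-divisor $A$, and the map to an ample model does not decrease discrepancies. By Lemma \ref{lem:forced}, $F$ is a divisor on $Z$, and $Z\dto\overline T$ contracts it. Since $F$ dominates $\Delta$, we have $h^{n-3,0}(F)\neq0$. Lemma \ref{lem:gysin} gives $h^{n-2,1}(Z)\neq0$. By Proposition \ref{prop:carried}(1), every element of $\Bir_{n-4}(\PP^n)$ thus has a factorization without links of type $S$. So $\Psi$ kills the normal closure of $\Bir_{n-4}(\PP^n)$. Together with Lemma \ref{lem:ratdiv}, this proves the theorem.
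\end{proof}

\begin{remark}\label{rmk:open}
Maps having a weak factorization with rational centers lie in $\Bir_{n-4}(\PP^n)$ \cite[Corollary 5.3]{Ber}. So $\iota$ is not even a product of conjugates of such maps. Our argument shows that $\mcd(\iota)$ is $n-3$ or $n-2$, and does not decide between these values. It also needs $\dim\Delta\geq1$. It therefore leaves open whether a Cremona transformation of $\PP^3$ which contracts only rational surfaces lies in $\Bir_0(\PP^3)$. This is a case of \cite[Question 4.12]{Ber}.
\end{remark}

\end{document}
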